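# Interim Monitoring of Chi-Square and F Tests without Proportional Information

Claude

*Autonomous unpublished manuscript*

## Abstract

Group sequential boundaries for testing several parameters at once are derived on the assumption that the information matrices at the interim looks are proportional. Unequal accrual, covariate adjustment and censoring generally violate this assumption. The Wald statistics then need not form a Markov sequence, and the classical recursions no longer give the type I error. We show that the classical boundaries remain valid for arbitrary information matrices, provided that the information ratio between two successive looks is taken to be their smallest squared canonical correlation. The largest squared canonical correlation gives a lower bound on the error. These results hold for any number of looks, any number of parameters and any efficacy boundary. For the chi-square test, we prove that in every design these two ratios are the best that work for all boundaries. The bounds also hold in finite samples for the F test in a general normal linear model, and for chi-square tests in trials that add arms.

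## 1 Introduction

Interim monitoring of a single treatment effect is well understood. The boundaries of Pocock (1977) and O'Brien and Fleming (1979) can be computed by recursive integration (Armitage et al., 1969), and error spending adapts them to any sequence of information levels (Lan and DeMets, 1983). Efficient estimators have independent increments in large samples, so the same calculation serves for a wide class of models (Jennison and Turnbull, 1997a; Scharfstein et al., 1997).

Many trials instead test a global hypothesis about $p>1$ parameters. Jennison and Turnbull (1991, 1997b) derived exact recursions for sequential $\chi^2$ and $F$ statistics, and Proschan et al. (1994) studied global tests in multi-arm trials. Wu et al. (2021) monitored a global test of adaptive treatment strategies by writing the Wald statistics as squared norms of normal vectors with a Kronecker product covariance. The resulting boundaries depend on scalar information fractions, and they are exact when the information matrices at all looks are multiples of one matrix.

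This condition is automatic for $p=1$ but exceptional for $p>1$. In a three-arm trial it can fail simply because the arms accrue at different rates. The statistics then have a generalized multivariate $\chi^2$ distribution (Jensen, 1970; Dickhaus and Royen, 2015). With three or more looks, this distribution depends on the canonical correlations between looks and also on the relative orientation of the canonical axes. It can be simulated for a particular design. To our knowledge, however, it has not been known whether some choice of information fractions makes the classical boundaries valid in general.

The closest results are correlation inequalities. Product bounds for quadratic forms go back to Khatri (1967) and Das Gupta et al. (1972). Extending work of Šidák (1968) and Pitt (1977), Royen (2014) showed that the probability that two centered, jointly normal vectors lie in two symmetric convex sets does not increase when their cross-covariance is multiplied by a *scalar* in $[0,1]$. This answers the question for $p=1$ with known variance. For $p>1$, scalar multiplication makes unequal canonical correlations equal only by making them zero. It therefore justifies only the boundaries that treat the looks as independent.

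In this study, we determine exactly which information fractions are valid for the $\chi^2$ test, and we show that they are also valid for the $F$ test. Section 2 describes the classical tests. Section 3 states the comparison theorems and the resulting boundaries. Section 4 applies them to multi-arm trials, and Section 5 is a discussion. The proofs are given in the appendices.

## 2 Classical Group Sequential Design and Inference

### 2.1 Notation

Suppose that $M$ analyses are performed, after $n_1<\dots<n_M$ observations. At look $m$ the data follow the linear model
$$Y^{(m)}=X_m\beta+\varepsilon^{(m)}.$$
Here $X_m$ consists of the first $n_m$ rows of $X_M$ and has full column rank $q<n_1$, and the errors are independent $N(0,\sigma^2)$. The design is fixed, or is independent of the errors and conditioned upon. The parameter of interest is $\theta=C\beta$, where $C$ is a $p\times q$ matrix of rank $p$. We write $|\cdot|$ for the Euclidean norm and $I$ for an identity matrix.

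### 2.2 Observed data and estimators

Let $\hat\theta_m$ be the least squares estimator at look $m$, and let
$$\mathcal I_m=\{C(X_m^TX_m)^{-1}C^T\}^{-1}$$
be its information matrix. The estimators are jointly normal, with
$$E\hat\theta_m=\theta,\qquad \operatorname{cov}(\hat\theta_m,\hat\theta_l)=\sigma^2\mathcal I_l^{-1}\quad(m\le l).\tag{1}$$
Our results for the $\chi^2$ test use only joint normality and (1). They therefore also apply to the limiting distributions of the efficient estimators cited in Section 1.

For the $F$ test, let $\sigma^2S_m$ be the residual sum of squares, which has $\nu_m=n_m-q$ degrees of freedom.

### 2.3 Hypothesis testing

Define
$$Z_m=\mathcal I_m^{1/2}(\hat\theta_m-\theta)/\sigma,\qquad T_m=|Z_m|^2,\qquad F_m=\frac{T_m/p}{S_m/\nu_m}.$$
Under $H_0:\theta=0$, $T_m$ and $F_m$ are the usual Wald and $F$ statistics. Given a boundary $b=(b_1,\dots,b_M)\in(0,\infty]^M$, the type I errors are
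$$\alpha_T(b)=\Pr(T_m>b_m\text{ for some }m),\qquad \alpha_F(b)=\Pr(F_m>b_m\text{ for some }m).$$

Information is *proportional* if $\mathcal I_m=r_m\mathcal I_{m+1}$ for scalars $r_m$, which are the ratios of successive information fractions. In this case, as shown in Appendix A, the statistics can be generated by
$$
\begin{aligned}
Z_{m+1}&=\sqrt{r_m}\,Z_m+\sqrt{1-r_m}\,\xi_m,\\
S_{m+1}&=S_m+\bigl|\sqrt{r_m}\,\xi_m-\sqrt{1-r_m}\,Z_m\bigr|^2+W_m.
\end{aligned}\tag{2}
$$
The variables $Z_1,\xi_m\sim N_p(0,I)$, $S_1\sim\chi^2_{\nu_1}$ and $W_m\sim\chi^2_{d_m}$ are independent, and $d_m=n_{m+1}-n_m-p$. The second line of (2) is needed only for the $F$ test.

For any $r\in[0,1]^{M-1}$, let $\alpha_T^*(b;r)$ and $\alpha_F^*(b;r)$ be the crossing probabilities under (2). These are the classical quantities, which can be computed by recursive numerical integration (Jennison and Turnbull, 1991, 1997b).

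## 3 Interim Monitoring with Arbitrary Information Matrices

For a general design, let $\lambda_m^-$ and $\lambda_m^+$ be the smallest and largest eigenvalues of $\mathcal I_{m+1}^{-1}\mathcal I_m$. The eigenvalues of this matrix lie in $(0,1]$ and are the squared canonical correlations between $\hat\theta_m$ and $\hat\theta_{m+1}$.

**Theorem 1.** *Suppose that the estimators are jointly normal and satisfy (1), and let $r\in[0,1]^{M-1}$.*

*(a) The inequality $\alpha_T(b)\le\alpha_T^*(b;r)$ holds for every boundary $b$ if and only if $r_m\le\lambda_m^-$ for all $m$.*

*(b) The inequality $\alpha_T(b)\ge\alpha_T^*(b;r)$ holds for every boundary $b$ if and only if $r_m\ge\lambda_m^+$ for all $m$.*

*In particular,*
$$\alpha_T^*(b;\lambda^+)\le\alpha_T(b)\le\alpha_T^*(b;\lambda^-).$$

The theorem does not require the information matrices to be simultaneously diagonalizable. Part (a) also shows that, in every non-proportional design, information fractions based on the determinant or on the average eigenvalue understate the type I error of some boundary.

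When the variance is estimated, we cannot obtain the analogous result by conditioning on the residual sums of squares. As (2) shows, $S_{m+1}$ depends on the change in the estimate between looks. The comparison nevertheless holds.

**Theorem 2.** *In the linear model of Section 2.1, suppose that $n_{m+1}-n_m\ge p+2$ for all $m$. If $0\le r_m\le\lambda_m^-$ and $\lambda_m^+\le r_m'\le1$ for all $m$, then, for every boundary $b$,*
$$\alpha_F^*(b;r')\le\alpha_F(b)\le\alpha_F^*(b;r).$$

Both theorems are proved in Appendix C. Proportional designs attain the bounds. Thus, for positive $r_m$, the classical error probability is the exact worst case over all designs for which every $\mathcal I_m-r_m\mathcal I_{m+1}$ is positive semidefinite.

The proof works with the vectors $Z_m$, which remain Markov even when their norms do not. We make the transitions proportional one at a time, starting with the first. Once the earlier transitions are proportional, the past enters through a radial function of the current vector. The future enters through an even log-concave function, whatever the later transitions are. For such a pair of functions, the acceptance probability is monotone in each canonical correlation separately (Appendix B).

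### 3.1 Efficacy boundaries via error spending

Let $0\le\alpha_1\le\dots\le\alpha_M=\alpha<1$ be the cumulative errors to be spent. At look $m$, choose $b_m$ to solve
$$\alpha_T^*(b_1,\dots,b_m;\lambda_1^-,\dots,\lambda_{m-1}^-)=\alpha_m,\tag{3}$$
with $\alpha_F^*$ in place of $\alpha_T^*$ if the variance is estimated. This is the classical calculation. It uses only the information matrices observed up to look $m$.

**Corollary 1.** *Under the conditions of Theorem 1 for the $\chi^2$ test, or of Theorem 2 for the $F$ test, the boundary (3) rejects a true null hypothesis by look $m$ with probability at most $\alpha_m$.*

This follows by applying the relevant theorem to the first $m$ looks. Repeating the calculation with $\lambda^+$ gives a lower bound on the error actually spent.

Because $T_m$ and $F_m$ are centered at the true $\theta$, the same boundary gives repeated confidence ellipsoids. By the Cauchy–Schwarz inequality, the intervals
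$$c^T\hat\theta_m\pm\sigma\,(b_m\,c^T\mathcal I_m^{-1}c)^{1/2}$$
then cover $c^T\theta$ for all $c$ and all $m$ simultaneously, with probability at least $1-\alpha$. For the $F$ test, replace $\sigma^2$ by the residual mean square and $b_m$ by $pb_m$.

Boundaries derived in continuous time can also be used. Put $\tau_1=1$ and $\tau_{m+1}=\tau_m/\lambda_m^-$, and let $B$ be standard Brownian motion in $\mathbb R^p$.

**Corollary 2.** *Under the conditions of Theorem 1, for every positive continuous function $b(\cdot)$,*
$$\Pr\{T_m>b(\tau_m)\text{ for some }m\}\le\Pr\{|B(t)|^2>t\,b(t)\text{ for some }t\in[1,\tau_M]\}.$$
*Moreover, $\tau_M\le\det\mathcal I_M/\det\mathcal I_1$, whatever the number of looks.*

Indeed, the sequence $B(\tau_m)/\sqrt{\tau_m}$ has the distribution given by the first line of (2) with $r=\lambda^-$. For the last claim, the eigenvalues of $\mathcal I_{m+1}^{-1}\mathcal I_m$ are at most one, so their product is at most $\lambda_m^-$.

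### 3.2 Increasing the number of parameters

If arms are added during a trial, the degrees of freedom of the global test increase. Consider jointly normal vectors $Z_m\sim N_{p_m}(0,I)$ with $p_1\le\dots\le p_M$, and put $T_m=|Z_m|^2$. Let $\lambda_m^-$ and $\lambda_m^+$ be the smallest and largest of the $p_m$ squared canonical correlations between $Z_m$ and $Z_{m+1}$. To define $\alpha_T^*(b;r)$, run the first line of (2) in dimension $p_M$ and use only the first $p_m$ coordinates at look $m$.

**Theorem 3.** *If $Z_1,\dots,Z_M$ is a Markov sequence, then, for every boundary $b$,*
$$\alpha_T^*(b;\lambda^+)\le\alpha_T(b)\le\alpha_T^*(b;\lambda^-).$$

The proof is given in Appendix D.

## 4 Application to Multi-Arm Trials

Suppose that arm $j$ has mean $\mu_j$ and $n_{jm}$ observations at look $m$, and that $\theta$ is a full set of contrasts. Then
$$\theta^T\mathcal I_m\theta=\min_c\sum_j n_{jm}(\mu_j-c)^2.$$
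Comparing these sums term by term gives
$$\min_j\frac{n_{jm}}{n_{j,m+1}}\le\lambda_m^-\le\lambda_m^+\le\max_j\frac{n_{jm}}{n_{j,m+1}}.$$
Hence it is valid to use, at each step, the sample size ratio of the arm that grew by the largest factor. No eigenvalue calculation is needed.

The total sample size, which is the customary choice, need not be valid. Table 1 describes a three-arm trial in which the first arm accrues early. The estimates of $\mu_2-\mu_3$ and $\mu_1-(\mu_2+\mu_3)/2$ are uncorrelated at each look, so the eigenvalues are the information ratios of these two contrasts.

**Table 1.** A three-arm trial with unequal accrual.

| | Look 1 | Look 2 | Look 3 | Successive ratios |
|---|---|---|---|---|
| Arm sizes | 60, 10, 10 | 100, 25, 25 | 100, 100, 100 | |
| Total sample size | 80 | 150 | 300 | 8/15, 1/2 |
| Information for $\mu_2-\mu_3$ | 5 | 25/2 | 50 | $\lambda^-=(2/5,\ 1/4)$ |
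| Information for $\mu_1-(\mu_2+\mu_3)/2$ | 15 | 100/3 | 200/3 | $\lambda^+=(9/20,\ 1/2)$ |

The total sample size ratios are at least $\lambda^+$. By Theorems 1 and 2, every $\chi^2$ or $F$ boundary calibrated with them has type I error *at least* its nominal level. Every boundary calibrated with $\lambda^-$, that is, with information fractions $(0.1,0.25,1)$, has error *at most* its nominal level.

Theorem 3 applies when arms are added on a schedule that does not depend on the outcomes. To check the Markov property, let $\bar Y_m$ be the vector of arm means at look $m$, and let $c$ be a contrast among the arms present at a look $j<m$. Then $c^T\bar Y_j-c^T\bar Y_m$ is uncorrelated with every arm mean at looks $m,\dots,M$. Each earlier $Z_j$ is therefore a linear function of $Z_m$ plus a normal error, and these errors are jointly independent of $(Z_m,\dots,Z_M)$.

## 5 Discussion

Proportional information is not needed for the validity of group sequential $\chi^2$ and $F$ boundaries. It suffices to measure progress between looks in the direction where information grew fastest. For the $\chi^2$ test, no larger information ratio is valid for all boundaries. The change can be made in any program that computes the classical boundaries for arbitrary information fractions.

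There are several limitations. First, the necessity statements in Theorem 1 concern all boundaries at once. A particular boundary may remain valid with a larger ratio, and we have not proved necessity for the $F$ test. Second, the upper bound can be conservative when $\lambda^-$ and $\lambda^+$ are far apart, although the lower bound limits how conservative it can be.

Finally, the results do not cover outcome-dependent allocation or estimators without the Markov structure used here. Non-binding futility rules can be added, since they only reduce the type I error. Binding futility rules make the continuation regions nonconvex and would require a different argument.

## Appendix A: Canonical Form

Put $A_m=\mathcal I_{m+1}^{-1/2}\mathcal I_m^{1/2}$. The squared singular values of $A_m$ are the eigenvalues of $\mathcal I_{m+1}^{-1}\mathcal I_m$. They are at most one, because
$$\operatorname{var}(\hat\theta_m-\hat\theta_{m+1})=\sigma^2(\mathcal I_m^{-1}-\mathcal I_{m+1}^{-1})$$
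is positive semidefinite. By (1), $\operatorname{cov}(Z_l,Z_m)=A_{l-1}\cdots A_m$ for $l>m$. Hence $(Z_m)$ has the distribution generated by
$$Z_{m+1}=A_mZ_m+(I-A_mA_m^T)^{1/2}\xi_m.\tag{4}$$

The following is a form of the distribution theory of Jennison and Turnbull (1997b). We include a proof.

**Lemma 1.** *In the linear model with $n_{m+1}-n_m\ge p$, put $Q_m=S_m+|Z_m|^2$. There are independent variables $Z_1,S_1,\xi_m,W_m$, distributed as in (2), for which (4) holds and*
$$Q_{m+1}=Q_m+|\xi_m|^2+W_m.\tag{5}$$

*Proof.* Let $e=\varepsilon^{(M)}/\sigma$, and embed $\mathbb R^{n_m}$ in $\mathbb R^{n_M}$ by appending zeros. Define
$$\mathcal E_m=\{v\in\mathbb R^{n_m}:X_m^Tv=0\},\qquad \mathcal N_m=\{v\in\mathbb R^{n_m}:X_m^Tv\in\operatorname{range}(C^T)\}.$$
Both sequences of subspaces are increasing, and their dimensions are $\nu_m$ and $\nu_m+p$.

The matrix $G_m=X_m(X_m^TX_m)^{-1}C^T\mathcal I_m^{1/2}$ has orthonormal columns, which span the orthogonal complement of $\mathcal E_m$ in $\mathcal N_m$. We have $Z_m=G_m^Te$. Thus $S_m$ and $Q_m$ are the squared lengths of the projections of $e$ on $\mathcal E_m$ and $\mathcal N_m$.

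Let $\mathcal L_m$ be the orthogonal complement of $\mathcal N_m$ in $\mathcal N_{m+1}$, which has dimension $n_{m+1}-n_m$. The columns of $G_{m+1}$ are orthogonal to $\mathcal E_m$, and $G_{m+1}^TG_m=A_m$. Therefore
$$G_{m+1}=G_mA_m^T+K_m,$$
where the columns of $K_m$ lie in $\mathcal L_m$ and $K_m^TK_m=I-A_mA_m^T$.

By the polar decomposition, $K_m=O_m(I-A_mA_m^T)^{1/2}$ for a matrix $O_m$ with $p$ orthonormal columns in $\mathcal L_m$. Take $\xi_m=O_m^Te$. Let $W_m$ be the squared length of the projection of $e$ on the part of $\mathcal L_m$ orthogonal to these columns. Then (4) and (5) hold. The variables are independent because they are functions of the projections of $e$ on orthogonal subspaces. ∎

For $A_m=\sqrt{r_m}\,I$, equations (4) and (5) reduce to (2).

## Appendix B: Monotonicity in Each Canonical Correlation

We use the theorem of Prékopa (1973): if $\psi(x,y)$ is log-concave, then $\int\psi(x,y)\,dy$ is log-concave in $x$. An even log-concave function is nonincreasing along rays from the origin. Together, these facts give the case of Anderson's (1955) inequality that we need.

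We call a function *radially nonincreasing* if it has the form $h(|x|^2)$ with $h$ nonincreasing.

**Lemma 2.** *Let $g:\mathbb R^p\to[0,1]$ be even and log-concave, with bounded continuous derivatives up to order two. Let $u$ and $v$ be independent and uniform on the unit sphere, and let $\Gamma$ and $\Delta$ be diagonal matrices with nonnegative entries. Then, for every $i$,*
$$E\{u_iv_i\,g(\Gamma u+\Delta v)\}\le0.$$

*Proof.* Let $\tilde u$ and $\tilde v$ be independent and uniform on the unit ball. The divergence theorem gives $E\{u_i\psi(u)\}=p^{-1}E\{\partial_i\psi(\tilde u)\}$ for continuously differentiable $\psi$. Applying this in $u$ and then in $v$,
$$E\{u_iv_i\,g(\Gamma u+\Delta v)\}=p^{-2}\,\Gamma_{ii}\Delta_{ii}\,\partial_i^2H(0),\qquad H(x)=E\,g(x+\Gamma\tilde u+\Delta\tilde v).$$
The function $H$ is even, and it is log-concave by Prékopa's theorem. It therefore has a maximum at $0$, so $\partial_i^2H(0)\le0$. ∎

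The next lemma uses the standard Gaussian interpolation by rotation, with a separate angle for each coordinate.

**Lemma 3.** *Let $X$ and $Y$ be independent $N_p(0,I)$ vectors, and let $f:\mathbb R^p\to[0,1]$ be radially nonincreasing. Let $g:\mathbb R^p\times(0,\infty)\to[0,1]$ be measurable, with $g(\cdot,t)$ even and log-concave for each $t$. For a diagonal matrix $D$ with entries in $[0,1]$, put $\bar D=(I-D^2)^{1/2}$. Then*
$$J(D)=E\{f(X)\,g(DX+\bar DY,\ |X|^2+|Y|^2)\}$$
*is nondecreasing in each diagonal entry of $D$.*

*Proof.* Write $f(x)=h(|x|^2)$ and $D_{ii}=\cos\phi_i$, with $\phi_i\in[0,\pi/2]$. The map
$$(X,Y)\mapsto(X',Y')=(DX+\bar DY,\ -\bar DX+DY)$$
is orthogonal. Thus $X'$ and $Y'$ are independent standard normal vectors, and
$$J(D)=E\{h(|DX'-\bar DY'|^2)\,g(X',\ |X'|^2+|Y'|^2)\}.\tag{6}$$

Suppose first that $h$ has a bounded continuous derivative and that each $g(\cdot,t)$ is as smooth as Lemma 2 requires. With $(X',Y')$ fixed, the derivative of $X_i=X_i'\cos\phi_i-Y_i'\sin\phi_i$ with respect to $\phi_i$ is $-Y_i$. Differentiating (6) and returning to the original variables gives
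$$\frac{\partial J}{\partial\phi_i}=2E\bigl\{-h'(|X|^2)\,X_iY_i\,g(DX+\bar DY,\ |X|^2+|Y|^2)\bigr\}.$$

Condition on $|X|$ and $|Y|$. The factor $-h'(|X|^2)\ge0$ and the second argument of $g$ are then fixed, while the directions of $X$ and $Y$ are independent and uniform. Lemma 2, with $\Gamma=|X|D$ and $\Delta=|Y|\bar D$, gives $\partial J/\partial\phi_i\le0$. This proves the claim in the smooth case.

In general, put
$$h_\epsilon(t)=E\,h(t+\epsilon V),\qquad g_\epsilon(z,t)=E\,g(z+\epsilon N,t),$$
where $V$ has a smooth density with compact support in $(0,1)$ and $N\sim N_p(0,I)$. These functions satisfy the assumptions of the smooth case.

As $\epsilon\to0$, $h_\epsilon\to h$ outside a countable set. A bounded log-concave function is continuous off the boundary of its convex support, so $g_\epsilon\to g$ almost everywhere. In (6), both $|DX'-\bar DY'|^2$ and the pair $(X',|X'|^2+|Y'|^2)$ have Lebesgue densities. Dominated convergence therefore gives convergence to $J(D)$ for every $D$, and monotonicity passes to the limit. ∎

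## Appendix C: Proofs of Theorems 1 and 2

Consider the recursion (4)–(5), with $S_m=Q_m-|Z_m|^2$, for arbitrary matrices $A_m$ with singular values in $[0,1]$. In Theorem 2 we have $d_m\ge2$. In Theorem 1 the variables $S_m$ do not affect the test, so we may introduce independent $S_1,W_m\sim\chi^2_2$. The two cases can then be treated together.

Let $\mathcal A_m$ be the event that the statistic at look $m$ does not exceed $b_m$. For the $\chi^2$ test, $\mathcal A_m=\{|Z_m|^2\le b_m\}$. For the $F$ test with $\kappa_m=pb_m/\nu_m<\infty$,
$$\mathcal A_m=\{|Z_m|^2\le\kappa_mS_m\}=\Bigl\{|Z_m|^2\le\frac{\kappa_m}{1+\kappa_m}\,Q_m\Bigr\}.$$
Thus $\mathcal A_m$ restricts $Z_m$ to a centered ball, whether we hold $S_m$ or $Q_m$ fixed. When $b_m=\infty$, the ball is all of $\mathbb R^p$. Write $P=\Pr(\mathcal A_1\cap\dots\cap\mathcal A_M)$.

We will use the following fact twice. Let $\eta\sim N_p(0,I)$ and $W\sim\chi^2_d$ be independent. Given $|\eta|^2+W=v$, the density of $\eta$ is proportional to
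$$(v-|\eta|^2)^{d/2-1}\,\mathbf 1\{|\eta|^2<v\}.\tag{7}$$
For $d\ge2$, this density is log-concave and radially nonincreasing.

**Lemma 4.** *Suppose that $A_j=\rho_jI$ with $\rho_j\in[0,1]$ for all $j<m$, and let $\rho\in[0,1]$. If every singular value of $A_m$ is at least $\rho$, then replacing $A_m$ by $\rho I$ does not increase $P$. If every singular value is at most $\rho$, the replacement does not decrease $P$.*

*Proof.* **Step 1: the past.** We show by induction on $j\le m$ that $Z_j$ is independent of $S_j$, and that
$$\Pr(\mathcal A_1\cap\dots\cap\mathcal A_j\mid Z_j,S_j)=f_j(Z_j,S_j),$$
where each $f_j(\cdot,s)$ is radially nonincreasing. For $j=1$, $f_1(\cdot,s)$ is the indicator of a centered ball.

Suppose that the claim holds for some $j<m$. Put
$$\bar\rho_j=(1-\rho_j^2)^{1/2},\qquad \eta=\rho_j\xi_j-\bar\rho_jZ_j,\qquad V=|\eta|^2+W_j.$$
The pair $(Z_{j+1},\eta)$ is a rotation of $(Z_j,\xi_j)$. Hence $Z_{j+1},\eta,S_j,W_j$ are independent, and
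$$Z_j=\rho_jZ_{j+1}-\bar\rho_j\eta,\qquad S_{j+1}=S_j+V.$$
In particular, $Z_{j+1}$ is independent of $S_{j+1}$. Define
$$\psi(z,s,v)=E\{f_j(\rho_jz-\bar\rho_j\eta,\ s)\mid V=v\}.$$

Both $f_j(\cdot,s)$ and the density (7) are nonnegative mixtures of indicators of centered balls. For two such balls $B_1$ and $B_2$, with $B_1$ bounded, the volume of
$$\{\eta\in B_1:\rho_jz-\bar\rho_j\eta\in B_2\}$$
is a rotation invariant and log-concave function of $z$. It is therefore radially nonincreasing, and so is $\psi(\cdot,s,v)$.

Since $(\xi_j,W_j)$ is independent of the process up to look $j$, we may take $f_{j+1}(z,s)$ to be
$$E\{\psi(z,S_j,V)\mid S_j+V=s\}$$
multiplied by the indicator of the ball that defines $\mathcal A_{j+1}$ when $S_{j+1}=s$. This function is radially nonincreasing in $z$, which completes the induction.

**Step 2: the future.** Let $U$ be the vector of the totals $U_j=|\xi_j|^2+W_j$ for $m<j<M$. Start the recursion at $(Z_{m+1},Q_{m+1})=(z,t)$ and condition on $U$. Let $g(z,t,U)$ be the resulting probability of $\mathcal A_{m+1}\cap\dots\cap\mathcal A_M$, with each event written in terms of $(Z_j,Q_j)$. This defines $g$ for all $z\in\mathbb R^p$ and $t>0$, and $g$ does not depend on $A_m$.

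Under this conditioning, (5) fixes $Q_{m+1},\dots,Q_M$, and (4) makes each $Z_j$ a linear function of $(z,\xi_{m+1},\dots,\xi_{M-1})$. The acceptance events therefore define a symmetric convex set in these variables. The $\xi_j$ are conditionally independent, with even log-concave densities of the form (7). By Prékopa's theorem, $g(\cdot,t,U)$ is even and log-concave.

**Step 3: the transition.** Take a singular value decomposition $A_m=ODR^T$, with $O$ and $R$ orthogonal. Put $X=R^TZ_m$ and $Y=O^T\xi_m$. By Step 1, these are independent standard normal vectors, and they are independent of $(S_m,W_m,U)$. Since $f_m$ is radial, Steps 1 and 2 give
$$P=E\bigl\{f_m(X,S_m)\,g\bigl(O(DX+\bar DY),\ S_m+W_m+|X|^2+|Y|^2,\ U\bigr)\bigr\}.\tag{8}$$
Conditionally on $(S_m,W_m,U)$, Lemma 3 applies. Hence (8) is nondecreasing in each diagonal entry of $D$.

The value of (8) does not depend on $R$. At $D=\rho I$ we may therefore take $R=O$, which gives the value of $P$ for $A_m=\rho I$. Both assertions follow. ∎

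### Sufficiency in Theorem 1, and proof of Theorem 2

Suppose that $r_m\le\lambda_m^-$ for all $m$. Replace $A_m$ by $\sqrt{r_m}\,I$ for $m=1,\dots,M-1$, in this order. By Lemma 4, no replacement increases $P$, and the final recursion is (2). Thus the crossing probability of the original design is at most that of (2). If $r_m\ge\lambda_m^+$ for all $m$, the same argument gives the reverse inequality. ∎

### Necessity in Theorem 1

Fix $m$ and put $b_j=\infty$ for $j\notin\{m,m+1\}$. The strict inequalities obtained below persist when these $b_j$ are finite and sufficiently large.

After rotating $Z_m$ and $Z_{m+1}$ separately, we may represent them as $Z=DZ'+\bar DN$ and $Z'$. Here $Z'$ and $N$ are independent $N_p(0,I)$ vectors, and $D$ is the diagonal matrix of canonical correlations.

**(a)** Suppose that $r_m>\lambda_m^-$. Fix any finite $b_{m+1}=c>0$, and let $b_m=a$. The crossing probability is
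$$\Pr(\chi_p^2>c)+K(a),\qquad K(a)=\Pr(|Z|^2>a,\ |Z'|^2\le c).$$
Let $K^*(a)$ be the corresponding quantity under (2). The triangle inequality gives
$$K(a)\ge\Pr(\chi^2_p\le c)\,\Pr\Bigl\{\sqrt{1-\lambda_m^-}\,|N_1|>\sqrt a+\sqrt c\Bigr\}$$
and
$$K^*(a)\le\Pr\Bigl\{\sqrt{1-r_m}\,|N|>\sqrt a-\sqrt c\Bigr\}.$$
As $a\to\infty$, the logarithms of the right-hand sides, divided by $a$, tend to
$$-\frac1{2(1-\lambda_m^-)}\qquad\text{and}\qquad-\frac1{2(1-r_m)},$$
where the second limit is $-\infty$ if $r_m=1$. Thus $K(a)>K^*(a)$ for large $a$, and $\alpha_T(b)>\alpha_T^*(b;r)$.

**(b)** Suppose that $r_m<\lambda_m^+$, and let $b_m=b_{m+1}=a$. The crossing probability is
$$2\Pr(\chi^2_p>a)-L(a),\qquad L(a)=\Pr(|Z|^2>a,\ |Z'|^2>a).$$
Let $(\zeta,\zeta')$ be the canonical pair with correlation $\sqrt{\lambda_m^+}$. Its sum and difference are independent, so
$$L(a)\ge\Pr(|\zeta-\zeta'|\le1)\,\Pr(\zeta+\zeta'>2\sqrt a+1).$$
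Under (2), the covariance matrix of $(Z,Z')$ has largest eigenvalue $1+\sqrt{r_m}$. The corresponding quantity therefore satisfies
$$L^*(a)\le\Pr\{(1+\sqrt{r_m})\,\chi^2_{2p}>2a\}.$$
The logarithms of the two right-hand sides, divided by $a$, tend to
$$-\frac1{1+\sqrt{\lambda_m^+}}\qquad\text{and}\qquad-\frac1{1+\sqrt{r_m}}.$$
Thus $L(a)>L^*(a)$ for large $a$, and $\alpha_T(b)<\alpha_T^*(b;r)$. ∎

## Appendix D: Proof of Theorem 3

Reverse the order of the looks. This preserves the Markov property and the crossing event. It also preserves the form of the first line of (2), with the ratios in reverse order. We may therefore assume that $p_1\ge\dots\ge p_M$.

A standardized normal Markov sequence has the distribution generated by (4). Now $A_m=\operatorname{cov}(Z_{m+1},Z_m)$ is a $p_{m+1}\times p_m$ matrix and $\xi_m\sim N_{p_{m+1}}(0,I)$. Let $\Pi_m=[\,I\ \ 0\,]$ be the projection on the first $p_{m+1}$ coordinates. The reference sequence has $A_m=\sqrt{r_m}\,\Pi_m$.

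Suppose that $A_j=\rho_j\Pi_j$ for all $j<m$. Let $f_j(z)$ be the probability of acceptance through look $j$ given $Z_j=z$. Let $\tilde f_j$ be obtained from $f_j$ by integrating its last $p_j-p_{j+1}$ coordinates against the standard normal density. If $f_j$ is radially nonincreasing, so is $\tilde f_j$. For $j<m$,
$$f_{j+1}(z)=\mathbf 1\{|z|^2\le b_{j+1}\}\,E\,\tilde f_j(\rho_jz-\bar\rho_j\eta),\qquad \eta\sim N_{p_{j+1}}(0,I).$$
The argument with mixtures of balls in Step 1 of Lemma 4 shows, by induction, that $f_m$ and $\tilde f_m$ are radially nonincreasing.

Let $g(z)$ be the probability of acceptance at all later looks given $Z_{m+1}=z$. It is even and log-concave by Prékopa's theorem.

Take a singular value decomposition $A_m=OD\Pi_mR^T$, and put $X=\Pi_mR^TZ_m$ and $Y=O^T\xi_m$. Then
$$P=E\{\tilde f_m(X)\,g(O(DX+\bar DY))\}.$$
By Lemma 3, this is nondecreasing in each diagonal entry of $D$. Its value does not depend on $R$. At $D=\rho I$ we may take $R=\operatorname{diag}(O,I)$, which gives $A_m=\rho\Pi_m$.

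Replacing the transitions in order, with $\rho=\sqrt{\lambda_m^-}$ throughout or with $\rho=\sqrt{\lambda_m^+}$ throughout, proves the two bounds. ∎
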